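\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}
\title{\Large\bf Recall at All Times in Attractor Neural Networks\\ Near Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Coolen's review \cite{Coolen} shows how generating functional analysis reduces an infinitely large attractor network near saturation to a single effective neuron. The reduction is exact, but it does not tell us whether a pattern is remembered. As soon as the synapses have some symmetry, the effective neuron interacts with its entire past. Accordingly, \cite{Coolen} solves the asymmetrically diluted network at all times, but the Hopfield model for only two time-steps. Long-time statements about symmetric networks are obtained there by assuming that the system equilibrates. At low noise levels, where the dynamics is glassy, this assumption is not available.

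Here we bound the recall overlap at all times, directly from the exact dynamical equations. We assume neither stationarity, nor a fluctuation-dissipation theorem, nor replica symmetry. For extremely diluted networks we find that the solvable asymmetric case is a lower bound for every degree of symmetry, at every noise level. At positive noise levels any amount of symmetry strictly enlarges the recall region. At zero noise we prove that both symmetric networks of \cite{Coolen} continue to recall at loads strictly above their replica-symmetric capacities, which are $2/\pi$ (diluted) and $0.1379\ldots$ (fully connected).

The strategy is to avoid calculating the retarded self-interaction and to use only its sign. It is non-negative, so the effective neuron is an increasing function of its inputs. An isoperimetric inequality then shows that no such function responds more weakly to a signal than a neuron without memory. The replica-symmetric equations appear at zero noise as the case of equality, and we obtain strict improvements by showing that the dynamics cannot approach this case.

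Section 2 defines the models, discusses earlier work and lists the results. Section 3 derives the isoperimetric inequality, and section 4 the properties of the effective neuron which are common to all our models. Sections 5 and 6 apply these to diluted and fully connected networks.

\section{Attractor Networks Near Saturation}

\subsection{The Effective Single Neuron}

\noindent{\em Definitions.}
We consider $N$ binary neurons with parallel dynamics at noise level $T=\beta^{-1}\geq0$, and synapses
$J_{ij}=(c_{ij}/c)\sum_{\mu\leq\alpha c}\xi_i^\mu\xi_j^\mu$ with random patterns and $c_{ii}=0$. The initial states are drawn independently, with overlap $m_0\in(0,1]$ with pattern one. In the fully connected network $c=N$ and $c_{ij}=1$ for $i\neq j$. In the extremely diluted network $c\to\infty$ and $c/N\to0$, and the pairs $(c_{ij},c_{ji})\in\{0,1\}^2$ are independent, with
\[
\overline{c_{ij}}=c/N,\qquad \overline{c_{ij}c_{ji}}=(\Delta+o(1))\,c/N,\qquad 0\leq\Delta\leq1 .
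\]
Thus $\Delta$ is the fraction of connections which are reciprocated.

\medskip\noindent{\em The Exact Equations.}
Our starting point is the following result of \cite{Coolen}, valid for $N\to\infty$ at any finite time. The overlap $m(t)$ is generated by the process
\begin{equation}
\sigma(t+1)=\sgn[h(t)+T\zeta(t)],\qquad
h(t)=m(t)+\theta(t)+\alpha\sum_{s<t}R(t,s)\sigma(s)+\sqrt\alpha\,\phi(t),
\label{neuron}
\end{equation}
\begin{equation}
m(t)=\bra\sigma(t)\ket,\qquad C(t,s)=\bra\sigma(t)\sigma(s)\ket,\qquad
G(t,s)=\partial\bra\sigma(t)\ket/\partial\theta(s).
\label{closure}
\end{equation}
Here $\bra\sigma(0)\ket=m_0$, the thermal variables obey $\Prob[\zeta(t)\leq x]=\frac12[1+\tanh x]$, and $\phi$ is a zero-average Gaussian process. The variable $\sigma(0)$, the individual $\zeta(t)$ and the process $\phi$ are independent. The derivative in (\ref{closure}) is taken with $m$, $R$ and the law of $\phi$ held fixed, after which we put $\theta=0$. The kernels are
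\begin{equation}
\begin{array}{lcc}
 & R & \bra\phi\phi\ket\\ \hline
\text{extremely diluted} & \Delta G & C\\
\text{fully connected} & G(1-G)^{-1} & (1-G)^{-1}C(1-G^\dag)^{-1}
\end{array}
\label{kernels}
\end{equation}
In \cite{Coolen} the first row is derived for $\Delta=0$ and $\Delta=1$. The two disorder averages differ only in the cross term between the bonds $(i,j)$ and $(j,i)$. This term is proportional to $\overline{c_{ij}c_{ji}}$, which gives the intermediate cases. All statements below are mathematical consequences of (\ref{neuron})--(\ref{kernels}).

\medskip\noindent{\em Notation.}
We write $\rho$ and $\Phi$ for the standard Gaussian density and distribution function, $Dz=\rho(z)dz$, and $\|X\|=\bra X^2\ket^{1/2}$. A neuron without memory, with signal $x$ and Gaussian noise of width $v$, has the average output
\[
\Psi_v(x)=\int\!Dz\,\tanh[\beta(x+vz)]=2F_v(x)-1 .
\]
Here $F_v$ is the distribution function of $vz+T\zeta$, so $F_v(x)=\Phi(x/v)$ at $T=0$. Its density is even, and is log-concave because both constituent densities are. Hence $\Psi_v$ is increasing, and concave on $[0,\infty)$.

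We define the {\em dynamical capacity} $\alpha_d$ as the supremum of all $\alpha_0$ such that, starting from $m_0=1$, one has $\inf_tm(t)>0$ for every $\alpha<\alpha_0$.

\subsection{Overview of Methods and Results}

\noindent{\em Equilibrium Theories and Energy Barriers.}
For the fully connected network at $T=0$, replica-symmetric (RS) theory \cite{AGS} gives the capacity $\alpha_{\rm RS}\approx0.1379$, defined by
\begin{equation}
\sqrt{\alpha_{\rm RS}}=\max_{y>0}\left\{\frac{2\Phi(y)-1}{y}-2\rho(y)\right\}.
\label{ags}
\end{equation}
We denote the maximiser by $y_{\rm RS}$, and put $m_{\rm RS}=2\Phi(y_{\rm RS})-1\approx0.967$. Replica symmetry breaking (RSB) raises the capacity to about $0.1382$ \cite{SK}. For symmetric dilution the RS and RSB values are $2/\pi$ and $1$ \cite{WS,Coolen}. These numbers concern the existence of a recall state, and do not say that the dynamics will find it.

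One can confine the zero-noise sequential dynamics by surrounding a pattern with states of higher energy than the pattern itself. Such barriers were established up to $\alpha=0.056$, $0.071$ and $0.08$ in \cite{Newman,Louk,Tal}. Stojnic \cite{Stojnic} obtains the threshold $0.1298$ for this criterion, and recovers the replica values for the weaker criterion that an energy well exists. For Ising models with a planted direction, to which symmetric dilution is related, Liu et al.\ \cite{Liu} prove recovery by Glauber dynamics when the signal is sufficiently strong and the disorder satisfies a high-temperature condition. All these arguments require an energy function, which is not available for $\Delta<1$.

\medskip\noindent{\em Dynamical Theories.}
For $\Delta=0$ the overlap follows the law of Derrida, Gardner and Zippelius \cite{DGZ},
\begin{equation}
m_A(t+1)=\Psi_{\sqrt\alpha}(m_A(t)),\qquad m_A(0)=m_0 .
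\label{dgz}
\end{equation}
Its largest fixed point $m_A^\star$ is positive precisely when $\Psi'_{\sqrt\alpha}(0)>1$. For $T<1$ this defines a recall region $\alpha<\alpha_A(T)$, with $\alpha_A(0)=2/\pi$. In the presence of symmetry the exact equations have been solved for the first few time-steps \cite{GDM,Coolen}, replaced by Gaussian approximations \cite{AM}, or solved numerically \cite{EO,Clark}.

\medskip\noindent{\em Results of this Paper.}
For extremely diluted networks, with any $\alpha>0$, $T\geq0$ and $\Delta\in[0,1]$, we will show that at all times
\begin{equation}
m(t)\geq\min\{m_0,m_A^\star\},\qquad\text{and}\qquad m(t)\geq m_A(t)\quad\text{if } m_0\geq m_A^\star .
\label{res1}
\end{equation}
The second bound is an equality for $\Delta=0$. Moreover,
\begin{align}
0<T<1,\ \ 0<\Delta\leq1:&\qquad \alpha_d>\alpha_A(T),\label{res2}\\
T=0,\ \ \Delta=1:&\qquad \alpha_d>2/\pi .\label{res3}
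\end{align}
For the fully connected network, take any $T\geq0$ and $y>0$, and put $\bar m=2\Phi(y)-1$. Then
\begin{equation}
\Psi_{\sqrt\alpha+2\rho(y)}(\bar m)\geq\bar m,\ \ m_0\geq\bar m:\qquad m(t)\geq\bar m\ \text{ for all }t.
\label{res4}
\end{equation}
Finally, there is an $\epsilon>0$ such that for the fully connected network
\begin{equation}
T=0,\ \ \alpha\leq\alpha_{\rm RS}+\epsilon,\ \ m_0\geq m_{\rm RS}:\qquad m(t)\geq m_{\rm RS}\ \text{ for all }t.
\label{res5}
\end{equation}
In particular its dynamical capacity is strictly larger than $\alpha_{\rm RS}$.

\section{An Isoperimetric Inequality for Noisy Neurons}

\subsection{Gaussian Noise Only}

\noindent{\em Gaussian Isoperimetry.}
We use two published results. Let $E\subset\mathbb R^n$ have standard Gaussian measure $\gamma(E)=\Phi(y)$. First, the $r$-neighbourhood of $E$ has measure at least $\Phi(y+r)$ \cite{Borell}. The Gaussian perimeter, which for the piecewise smooth sets used here is the derivative of this measure at $r=0$, therefore obeys $\Per(E)\geq\rho(y)$. Second \cite{BBJ}, there is a half-space $E'$ of the same measure as $E$ such that
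\begin{equation}
\gamma(E\triangle E')^2\leq K(1+y^2)\,[\Per(E)-\rho(y)],
\label{stability}
\end{equation}
with a universal constant $K$ which does not depend on $n$.

\medskip\noindent{\em Shifts of Increasing Sets.}
Call $A\subset\mathbb R^n$ increasing if raising any coordinate of a point of $A$ keeps it in $A$. Let $A$ be an increasing Borel set such that $A$ and its complement both have positive volume. Let $X$ be a zero-average Gaussian vector with non-singular covariance and $\bra X_k^2\ket\leq v^2$ for all $k$. Let $\zeta$ be a vector of independent thermal variables, independent of $X$. With ${\bf 1}=(1,\ldots,1)$ we define
\[
p(H)=\Prob[X+T\zeta+H{\bf 1}\in A].
\]
Our aim is to show that
\begin{equation}
F_v^{-1}(p(H))\geq F_v^{-1}(p(0))+H\qquad\text{for all }H\geq0 .
\label{iso}
\end{equation}
Equality holds if $A$ is a threshold condition on a single coordinate of variance $v^2$. The link between uniform shifts of increasing sets and isoperimetry is well known, see \cite{Bobkov,KMS}. What we need in addition is a sharp form for the sum of correlated Gaussian noise and thermal noise.

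Write $X=Bz$, with $z$ standard Gaussian. The rows $B_k$ of $B$ have length at most $v$, so moving $z$ by a distance $H/v$ changes no $X_k$ by more than $H$. Hence $\{z:Bz+H{\bf 1}\in A\}$ contains the $(H/v)$-neighbourhood of $\{z:Bz\in A\}$. This proves (\ref{iso}) for $T=0$.

\subsection{Gaussian and Thermal Noise Combined}

\noindent{\em Two Bounds on the Response.}
Let $T>0$ and fix $H$. Put $f(x)=\Prob[x+T\zeta+H{\bf 1}\in A]$, which is smooth, takes values in $(0,1)$, and has partial derivatives $f_k\geq0$. Define
\[
g(z)=f(Bz),\qquad S(z)=\sum_kf_k(Bz),\qquad I(q)=2\beta q(1-q),
\]
so that $p(H)=\bra g\ket$ and $p'(H)=\bra S\ket$. Since $\nabla g=\sum_kf_kB_k$, we have $S\geq|\nabla g|/v$.

Next fix $x$ and all thermal variables except $\zeta_k$. Membership of $A$ is then a threshold condition on $\zeta_k$. If its probability is $q_k$, the derivative of $q_k$ with respect to $x_k$ is $I(q_k)$. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its averaged one-variable conditional variances. Here it reads $f(1-f)\leq\sum_k\bra q_k(1-q_k)\ket_\zeta$. Together we have
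\begin{equation}
S\geq\max\{I(g),|\nabla g|/v\}.
\label{twobounds}
\end{equation}

\medskip\noindent{\em Reduction to One Dimension.}
Because $S>0$ and $B$ is invertible, $\nabla g$ never vanishes. The law of $g$ therefore has no atoms, and its support is an interval. So it is also the law of $g_*(z)$ for a scalar standard Gaussian $z$ and a continuous, strictly increasing function $g_*$. We compare $g_*$ with the memoryless profile of the same average,
\[
g_0(z)=\tfrac12\left[1+\tanh\beta(x_0+vz)\right],\qquad x_0=F_v^{-1}(\bra g\ket),
\]
which obeys $g_0'=vI(g_0)$ and $\int\!Dz\,I(g_0)=F_v'(x_0)$. The function
\[
L(z)=\int_{-\infty}^z\!Dz'\,[g_*(z')-g_0(z')]
\]
is continuously differentiable, and $L$, $zL$ and $L'$ vanish at $\pm\infty$. We split the line according to the sign of $L$, and use a different member of (\ref{twobounds}) in the different parts.

Let $(a,b)$ be a component of $\{L>0\}$, possibly infinite. Concavity of $I$ gives $I(g_*)-I(g_0)\geq I'(g_*)(g_*-g_0)$. Since $I'(g_*)$ is bounded and decreasing, and $L(a)=L(b)=0$,
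\[
\int_a^b\!Dz\,[I(g_*)-I(g_0)]\geq\int_a^b I'(g_*)\,dL=-\int_a^bL\;d[I'(g_*)]\geq0 .
\]
On $\{L=0\}$ we have $L'=0$, and hence $I(g_*)=I(g_0)$, almost everywhere.

Let $(a,b)$ now be a component of $\{L<0\}$. The set $\{g>g_*(z)\}$ has measure $\Phi(-z)$, so the co-area formula and Gaussian isoperimetry give
\[
\bra|\nabla g|\,1_{g_*(a)<g<g_*(b)}\ket=\int_{g_*(a)}^{g_*(b)}\!dq\,\Per\{g>q\}\geq\int_a^b\rho\,dg_* .
\]
Here $L'(a)\leq0\leq L'(b)$. Two integrations by parts, with $\rho'=-z\rho$, yield
\[
\int_a^b\rho\,d(g_*-g_0)=L'(b)-L'(a)-\int_a^b\!dz\,L(z)\geq0 .
\]
The contribution of this component to $\bra|\nabla g|/v\ket$ is thus at least $\int_a^bDz\,g_0'/v=\int_a^bDz\,I(g_0)$.

The three parts of the line correspond to disjoint sets of values of $g$. Adding their contributions gives
\begin{equation}
\bra\max\{I(g),|\nabla g|/v\}\ket\geq F_v'\big(F_v^{-1}(\bra g\ket)\big).
\label{functional}
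\end{equation}
By (\ref{twobounds}) this means $\frac{d}{dH}F_v^{-1}(p(H))\geq1$, which proves (\ref{iso}).

\section{General Properties of the Effective Neuron}

\subsection{Monotonicity}

\noindent{\em The Sign of the Self-Interaction.}
With the kernel $R$ fixed, (\ref{neuron}) defines $\sigma(t+1)$ as a function of $\sigma(0)$ and of the inputs $m(s)+\theta(s)+\sqrt\alpha\phi(s)+T\zeta(s)$, $s\leq t$. Suppose that $G(s,s')\geq0$ for all $s\leq t$. By causality $(1-G)^{-1}=\sum_{\ell\geq0}G^\ell$ is a finite sum on any finite time window, so also $R(s,s')\geq0$ for $s\leq t$. Then $\sigma(t+1)$ is a non-decreasing function of $\sigma(0)$ and of all inputs, and therefore $G(t+1,s')\geq0$. Since $G(0,s')=0$, induction gives
\[
G(t,s)\geq0,\qquad R(t,s)\geq0\qquad\text{for all }t,s .
\]
The covariance of $\phi$ is also non-singular on every finite window, so that the derivatives defining $G$ exist even at $T=0$. Indeed, suppose this holds up to time $t$. Given $\sigma(0)$ and all noise before time $t$, the states $\sigma(0),\ldots,\sigma(t)$ are fixed, while $\sigma(t+1)$ can still take both values. So $\sigma(t+1)$ is linearly independent of its predecessors, and $C$ and $\bra\phi\phi\ket$ are non-singular up to time $t+1$.

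\medskip\noindent{\em A Bound on the Next Overlap.}
Let $v(t)=\sqrt\alpha\|\phi(t)\|$ be the width of the Gaussian noise. Suppose that $m(s)\geq H\geq0$ and $v(s)\leq v$ for all $s\leq t$. Replacing all signals $m(s)$ by $H$, with the kernels fixed, can only lower $\sigma(t+1)$.

Let $A_\pm$ be the increasing sets of inputs which produce $\sigma(t+1)=1$ from $\sigma(0)=\pm1$. The last input can force either output, so (\ref{iso}) applies to both sets. We have $A_-\subset A_+$. Reversing $\sigma(0)$ and all inputs reverses the output, apart from ties, which have probability zero. At zero signal the two sets therefore have probabilities $F_v(\pm x)$, for some $x\geq0$. Now (\ref{iso}) gives
\[
\Prob[\sigma(t+1)=1]\geq k(x),\qquad k(x)=\tfrac12(1+m_0)F_v(H+x)+\tfrac12(1-m_0)F_v(H-x).
\]
Since $F_v'$ is even and log-concave, the ratio $F_v'(H+x)/F_v'(H-x)=F_v'(x+H)/F_v'(x-H)$ is non-increasing in $x$. So $k'$ can change sign only from positive to negative, and $k(x)\geq\min\{k(0),k(\infty)\}$. We conclude that
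\begin{equation}
m(s)\geq H\geq0,\ \ v(s)\leq v\ \text{ for all }s\leq t:\qquad m(t+1)\geq\min\{m_0,\Psi_v(H)\}.
\label{step}
\end{equation}

\subsection{Geometry of the Interference Noise}

\noindent{\em The Self-Interaction as a Projection.}
Put $u(t)=\sigma(t)$ for diluted networks, and $u(t)=\sigma(t)+\sum_sG(t,s)u(s)$ for the fully connected one. In both cases (\ref{kernels}) says that $\bra\phi(t)\phi(s)\ket=\bra u(t)u(s)\ket$. Let $V_t$ be the linear span of $\sigma(0),\ldots,\sigma(t)$, which is also that of $u(0),\ldots,u(t)$, and let $V=\bigcup_tV_t$. The rule $Wu(t)=\phi(t)$ defines a linear isometry $W$ from $V$ onto a space of jointly Gaussian variables.

Define $a(t)=\sqrt\alpha\sum_sG(t,s)u(s)$. Gaussian integration by parts gives
\begin{equation}
\bra\sigma(t)\,Wx\ket=\bra a(t)\,x\ket\qquad\text{for all }x\in V .
\label{parts}
\end{equation}
Thus $Wa(t)$ is the orthogonal projection of $\sigma(t)$ onto $WV$, and in particular $\|a(t)\|\leq1$. In this language
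\begin{align}
\text{extremely diluted:}&\qquad h(t)=m(t)+\sqrt\alpha\,[W\sigma(t)+\Delta a(t)],\qquad v(t)=\sqrt\alpha,\label{dilfield}\\
\text{fully connected:}&\qquad v(t)=\|\sqrt\alpha\,\sigma(t)+a(t)\|.\label{fullwidth}
\end{align}

We also need the classical fact that half-spaces maximise the Gaussian first moment. Let $Z$ be standard Gaussian, and let $\sigma=\pm1$ have average $2\Phi(y)-1$. From $\bra|Z+y|\ket=2\rho(y)+y[2\Phi(y)-1]$ one obtains
\begin{equation}
\bra\sigma Z\ket=2\rho(y)-2\big\bra|Z+y|\,1_{\sigma\neq\sgn(Z+y)}\big\ket .
\label{level}
\end{equation}
Choosing $Z=Wa(t)/\|a(t)\|$ when $a(t)\neq0$, and using (\ref{parts}), we find
\begin{equation}
\|a(t)\|\leq2\rho(y_t),\qquad\text{where } m(t)=2\Phi(y_t)-1 .
\label{abound}
\end{equation}

\medskip\noindent{\em The Replica-Symmetric State Cannot be Approached.}
At $T=0$ the RS solution describes a neuron which is a threshold function of the noise that it generates itself: $\sigma=\sgn(y+W\sigma)$. We show that causality keeps the dynamics away from such states, and from the corresponding two-cycles. The argument is a dynamical version of the de Almeida--Thouless instability. The idea of tracking how much of the Gaussian disorder an iteration has revealed comes from \cite{Bolt,CMW}.

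Let ${\cal F}_t$ denote the information in $\sigma(0)$, all thermal variables, and $\phi(0),\ldots,\phi(t)$. Every element of $V_{t+1}$ is determined by ${\cal F}_t$. Take a unit vector $x\in V$ at distance $d>0$ from $V_t$. Then $Wx=\sqrt{1-d^2}Z_1+dZ_2$, with standard Gaussians $Z_1$ determined by ${\cal F}_t$ and $Z_2$ independent of it. The squared distance from $\sgn(y+Wx)$ to $V_{t+1}$ is at least its averaged conditional variance,
\[
\int\!Dz\;4\Phi(w)\Phi(-w),\qquad w=(y+z\sqrt{1-d^2})/d .
\]
This expression is continuous and positive for $d\in(0,1]$. The event $|w|\leq1$ has probability $2\rho(y)d+o(d)$ as $d\to0$. Hence the expression is at least $\kappa_yd$ for all $d$, with a constant $\kappa_y\in(0,1]$ which depends only on $y$.

Suppose now that for two times $t_1,t_2$, possibly equal,
\begin{equation}
\|\sigma(t_1)-\sgn(y+W\sigma(t_2))\|\leq\kappa_y/4,\qquad
\|\sigma(t_2)-\sgn(y+W\sigma(t_1))\|\leq\kappa_y/4 .
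\label{forbidden}
\end{equation}
Let $d_t$ be the smaller of the distances from $\sigma(t_1)$ and $\sigma(t_2)$ to $V_t$, with $V_{-1}=\{0\}$ and $d_{-1}=1$. The preceding estimate gives $d_{t+1}\geq\sqrt{\kappa_yd_t}-\kappa_y/4$. By induction $d_t\geq\kappa_y/4$ for all $t$, whereas $d_{t_1}=0$. Therefore {\em (\ref{forbidden}) never holds}, whatever the values of $\alpha$, $T$, $\Delta$ and $m_0$.

\section{Application to Extremely Diluted Networks}

\subsection{Comparison with Asymmetric Dilution}

Here $v(t)=\sqrt\alpha$, so (\ref{step}) is already closed. In this section we drop the subscript $\sqrt\alpha$ from $\Psi$ and $F$. By concavity $\Psi(H)\geq H$ on $[0,m_A^\star]$. Induction with $H=\min\{m_0,m_A^\star\}$ then gives the first bound in (\ref{res1}).

If $m_0\geq m_A^\star$, the sequence (\ref{dgz}) is non-increasing. If $m(s)\geq m_A(s)$ for all $s\leq t$, we may thus take $H=m_A(t)$ in (\ref{step}), and find $m(t+1)\geq m_A(t+1)$. This is the second bound in (\ref{res1}). In particular $\alpha_d\geq\alpha_A(T)$ for every $\Delta$. In the remainder of this section $m_0=1$.

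\subsection{Strict Improvement at Positive Noise Levels}

Fix $0<T<1$ and $\Delta>0$, and restrict $\alpha$ to a compact neighbourhood of $\alpha_A(T)$ in $(0,\infty)$. We write $\kappa$ for positive constants which may change from line to line, but do not depend on $\alpha$, on $t$ or on the signal. By (\ref{dilfield}) we have $\|h(t)\|\leq1+2\sqrt\alpha$. For $t\geq2$ this implies
\begin{equation}
\begin{split}
G(t,t-1)&=\beta\bra1-\tanh^2\beta h(t-1)\ket\in[\kappa,\beta],\\
1-C(t,t-2)&\geq\bra1-|\tanh\beta h(t-1)|\ket\geq\kappa .
\end{split}
\label{thermal}
\end{equation}

\noindent{\em The Comparison Neuron.}
Let $t\geq2$ and $m(s)\geq H\geq0$ for $s\leq t$. Keep the kernels fixed, and replace all signals by a constant $H'\in[0,H]$. The resulting neuron $\tilde\sigma$ lies below $\sigma$. It lies above the neuron with signals $-m(s)$ and initial state $-1$, which has the law of $-\sigma$. Its self-interaction is thus enclosed between two variables of norm at most $\sqrt\alpha$, so its fields $\tilde h(s)$ have uniformly bounded norms. We can therefore fix $K$ such that
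\[
w=\Prob\big[\,|\tilde h(t)|\leq K,\ |\tilde h(t-2)|\leq K\ \big|\ \phi\,\big]\qquad\text{obeys}\qquad\bra w\ket\geq\tfrac12 .
\]
We use the notation of section 3.2 for the event $\tilde\sigma(t+1)=1$, and show that both bounds in (\ref{twobounds}) have a margin.

\medskip\noindent{\em The Two Margins.}
Condition on $\phi$. Put $q_k=\frac12[1+\tanh\beta\tilde h(k)]$. Given the states up to time $k$, let $D_k\in[0,1]$ be the increase in the probability of $\tilde\sigma(t+1)=1$ when $\tilde\sigma(k+1)$ is set to $1$ rather than $-1$. The input at time $k$ acts only through $q_k$, and the variance of the output is the sum of the variances of its martingale increments. Hence
\[
f_k=\bra I(q_k)D_k\ket_\zeta,\qquad I(f)=\sum_k\bra I(q_k)D_k^2\ket_\zeta .
\]
We have $D_t=1$. The field $\tilde h(t)$ does not contain $\tilde\sigma(t)$, so reversing $\tilde\sigma(t-1)$ changes it by exactly $2\alpha\Delta G(t,t-1)$. By (\ref{thermal}), $D_{t-2}\in[\kappa,1-\kappa]$ whenever $|\tilde h(t)|\leq K$. It follows that
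\[
f_t\geq\kappa w,\qquad f_{t-2}\geq\kappa w,\qquad S-I(g)\geq\bra I(q_{t-2})D_{t-2}(1-D_{t-2})\ket_\zeta\geq\kappa w .
\]
For the second margin we use
\[
|\nabla g|^2/\alpha=\sum_{k,l}f_kf_lC(k,l)\leq S^2-2f_tf_{t-2}[1-C(t,t-2)],
\]
which gives $S-|\nabla g|/\sqrt\alpha\geq\kappa w^2/S$. Since $S\geq\kappa w$, both margins are at least $\kappa w^2/S$. We average, and use (\ref{functional}) and the Cauchy--Schwarz inequality $\bra w^2/S\ket\geq\bra w\ket^2/\bra S\ket$:
\[
p'(H')\geq F'\big(F^{-1}(p(H'))\big)+\kappa/p'(H').
\]
As $F'\leq\beta/2$, treating $p'\geq\beta$ and $p'<\beta$ separately shows that $p'\geq(1+\kappa)F'(F^{-1}(p))$. Integration from $p(0)\geq\frac12$ improves (\ref{step}) to
\[
m(t+1)\geq\Psi((1+\kappa)H).
\]
For $\alpha$ sufficiently close to $\alpha_A(T)$ we have $(1+\kappa)\Psi'(0)>1$. By (\ref{res1}) the overlaps $m(0),m(1),m(2)$ are positive. We can thus choose $H>0$ below all three, with $\Psi((1+\kappa)H)\geq H$. Induction gives $m(t)\geq H$ for all $t$, which proves (\ref{res2}).

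\subsection{Strict Improvement at Zero Noise}

For $T=0$ the estimates (\ref{thermal}) are lost, and we use causality instead. Let $\Delta=1$, and suppose that (\ref{res3}) is false. Then there are loads $\alpha_n\to2/\pi$ for which $\inf_tm(t)=0$. Choose positive $\lambda_n\to0$, and let $t_n$ be the first time at which $m(t)<\lambda_n$. We suppress the index $n$ where possible. Limits refer to $n\to\infty$, and $X\simeq Y$ means $\|X-Y\|\to0$. We call a sequence of times $t\leq t_n$ {\em critical} if $\limsup m(t)/\lambda\leq1$. The sequence $t_n$ is critical, and critical times are eventually positive since $m(0)=1$.

\medskip\noindent{\em Critical Times Have Critical Predecessors.}
Let $t$ be critical. With the kernels fixed, multiply all signals $m(s)$ by $\tau\in[0,1]$, and denote the output at time $t$ by $\sigma_\tau$. Let $G_\tau(s)\geq0$ be its response to a field at time $s$, and put $\chi=\sum_sG_\tau(s)$. The average $\bra\sigma_\tau\ket$ increases from a non-negative value at $\tau=0$ to $m(t)$ at $\tau=1$. By the mean value theorem we can choose $\tau$ such that
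\begin{equation}
\sum_{s<t}G_\tau(s)m(s)\leq m(t)\leq\lambda\,[1+o(1)].
\label{mvt}
\end{equation}
All $m(s)$ in this sum are at least $\lambda$, so $\chi\leq1+o(1)$.

In standard Gaussian coordinates, the measure of $E=\{\sigma_\tau=1\}$ tends to $\frac12$. Raising all inputs by $H$ raises this measure by $\frac12\chi H+o(H)$. The neighbourhood argument of section 3.1 then gives
\[
\Per(E)\leq\tfrac12\sqrt\alpha\,\chi\leq\rho(0)+o(1).
\]
Gaussian isoperimetry forces $\chi\to1$, and (\ref{stability}) gives $\sigma_\tau\simeq\sgn Z$ for a standard Gaussian $Z\in WV_{t-1}$. Projecting both sides onto $WV$ yields $\sqrt\alpha\sum_sG_\tau(s)\phi(s)\simeq\sqrt{2/\pi}\,Z$, so $\sum_sG_\tau(s)\bra\phi(s)Z\ket\to1$. Combining this with (\ref{mvt}) and $\chi\to1$, we get
\[
\sum_{s<t}G_\tau(s)\left\{\|\phi(s)-Z\|^2+\frac{m(s)}{\lambda}-1\right\}\to0 .
\]
All terms are non-negative, so there is a time $t'<t$ with $\phi(t')\simeq Z$ and $m(t')/\lambda\to1$. Also $\sigma_\tau\simeq\sigma(t)$, because $\sigma_\tau\leq\sigma(t)$ and both averages tend to zero. Thus every critical $t$ has a critical predecessor $t'<t$ with
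\begin{equation}
\sigma(t)\simeq\sgn W\sigma(t').
\label{parent}
\end{equation}

\medskip\noindent{\em Use of the Lyapunov Function.}
By (\ref{parts}) and (\ref{dilfield}), $\bra\sigma(s)h(t)\ket$ is symmetric in $s$ and $t$ when $\Delta=1$. For $e(t)=\bra|h(t)|\ket=\bra\sigma(t+1)h(t)\ket$ this gives
\[
e(t)-e(t-1)=\bra|h(t)|-\sigma(t-1)h(t)\ket\geq0,\qquad e(t)\leq1+2\sqrt\alpha ,
\]
which is the familiar Lyapunov property of parallel dynamics \cite{Goles}. Iterating (\ref{parent}) produces chains of distinct critical times of any fixed length. Among the first $\ell$ members of such a chain, one has an increment of at most $(1+2\sqrt\alpha)/\ell$. We let $\ell$ diverge sufficiently slowly with $n$, and obtain times $t>t'>t''$ whose states $x,x',x''$ obey
\begin{equation}
x\simeq\sgn Wx',\qquad x'\simeq\sgn Wx'',\qquad m(t)\to0,\qquad e(t)-e(t-1)\to0 .
\label{chain}
\end{equation}

Put $b=\sqrt{2/\pi}$. Projecting the first relation onto $WV$ gives $a(t)\simeq bx'$, so $h(t)/\sqrt\alpha\simeq Wx+bx'$. Since $x'=\pm1$, we have $\Prob[|Wx+bx'|\leq r]\leq4\rho(0)r$. The last relation in (\ref{chain}) therefore implies
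\begin{equation}
\sigma(t-1)\simeq\sgn(Wx+bx')\simeq\sgn(Wx+b\sgn Wx'').
\label{previous}
\end{equation}
The right-hand side can jump only at $Wx=\pm b$ or $Wx''=0$. By Gaussian integration by parts its projection onto $WV$ is $c_1Wx+c_2Wx''$, with $0\leq c_1\leq4\rho(0)$ and $0\leq c_2\leq2\rho(0)$. Hence $a(t-1)\simeq c_1x+c_2x''$, and the latter variable is uniformly bounded.

\medskip\noindent{\em The Contradiction.}
We use the following observation twice. Let $Z$ and $Z'$ be jointly Gaussian standard variables, and let $Y\simeq Y'$ with $|Y'|\leq K$. If $\sgn(Z+Y)\simeq\sgn Z'$, then $Z\simeq Z'$. Otherwise their correlation would stay away from one along a subsequence, and $\Prob[Z<-K-1,\,Z'>0]$ would stay away from zero.

The dynamics gives $x=\sgn[W\sigma(t-1)+a(t-1)+m(t-1)/\sqrt\alpha]$, while $x\simeq\sgn Wx'$. Hence $\sigma(t-1)\simeq x'$. Now (\ref{previous}) and (\ref{chain}) give $\sgn(Wx+bx')\simeq\sgn Wx''$, and hence $x\simeq x''$. We are left with
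\[
x\simeq\sgn Wx',\qquad x'\simeq\sgn Wx .
\]
For large $n$ this is the forbidden situation (\ref{forbidden}), with $y=0$. This proves (\ref{res3}).

\section{Application to the Fully Connected Network}

\noindent{\em The Recall Region.}
Here the noise width depends on time, but (\ref{fullwidth}) and (\ref{abound}) bound it in terms of the current overlap alone:
\begin{equation}
v(t)\leq\sqrt\alpha+\|a(t)\|\leq\sqrt\alpha+2\rho(y_t).
\label{width}
\end{equation}
If $m(s)\geq\bar m=2\Phi(y)-1>0$ for all $s\leq t$, then also $v(s)\leq\sqrt\alpha+2\rho(y)$ for all $s\leq t$. Under the conditions of (\ref{res4}), the bound (\ref{step}) gives $m(t+1)\geq\bar m$. This proves (\ref{res4}) by induction.

At $T=0$ the first condition in (\ref{res4}) becomes $\sqrt\alpha\leq[2\Phi(y)-1]/y-2\rho(y)$. With $y=x\sqrt2$, the case of equality reads
\[
{\rm erf}(x)=x\Big[\sqrt{2\alpha}+\frac{2}{\sqrt\pi}\,e^{-x^2}\Big],
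\]
which is the RS equation of \cite{AGS}. Each positive RS overlap, on the stable or the unstable branch, is thus a level below which the exact dynamics cannot fall if it starts at or above it. By continuity, for each $\alpha<\alpha_{\rm RS}$ the condition in (\ref{res4}) also holds on an interval of positive noise levels.

\medskip\noindent{\em Beyond the Replica-Symmetric Capacity.}
Let $T=0$, and put $v_{\rm RS}=\sqrt{\alpha_{\rm RS}}+2\rho(y_{\rm RS})$. By (\ref{ags}) we have $\Psi_{v_{\rm RS}}(m_{\rm RS})=m_{\rm RS}$. In view of (\ref{step}), it is enough for (\ref{res5}) to find an $\epsilon>0$ such that, for $\alpha\leq\alpha_{\rm RS}+\epsilon$ and any $m_0$,
\[
m(t)\geq m_{\rm RS}\qquad\text{implies}\qquad v(t)\leq v_{\rm RS}.
\]
For $\alpha\leq\alpha_{\rm RS}$ this follows from (\ref{width}). If no such $\epsilon$ existed, there would be a sequence of loads $\alpha\downarrow\alpha_{\rm RS}$, with corresponding initial overlaps and times, for which $y_t\geq y_{\rm RS}$ and
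\[
v_{\rm RS}<\|\sqrt\alpha\,\sigma(t)+a(t)\|\leq\sqrt\alpha+\|a(t)\|\leq\sqrt\alpha+2\rho(y_t)\leq\sqrt\alpha+2\rho(y_{\rm RS}).
\]
The right-hand side tends to $v_{\rm RS}$, so all these inequalities become equalities in the limit. This gives $y_t\to y_{\rm RS}$ and $\|a(t)\|\to2\rho(y_{\rm RS})$. Expanding the square of the first norm, and using (\ref{parts}), we also find
\[
\bra\sigma(t)\,W\sigma(t)\ket=\bra\sigma(t)a(t)\ket\to2\rho(y_{\rm RS}).
\]
Identity (\ref{level}) with $Z=W\sigma(t)$ now shows that $\sigma(t)\simeq\sgn(y_{\rm RS}+W\sigma(t))$. This is the forbidden situation (\ref{forbidden}) with $t_1=t_2$, and (\ref{res5}) is proved.

\medskip\noindent{\em Asynchronous Updates.}
Suppose that at each step each neuron is updated only with probability $\delta>0$, so that $\delta\to0$ corresponds to sequential dynamics. The disorder average in \cite{Coolen} does not involve the update rule. The only change in (\ref{neuron}) is therefore that $\sigma(t+1)=\sigma(t)$ with probability $1-\delta$. The derivation of (\ref{step}) goes through conditionally on the update times; if there has been no update, the conditional average is $m_0$. Section 4.2 is unchanged once the update times are included in ${\cal F}_t$. Hence (\ref{res4}), (\ref{res5}) and the first bound in (\ref{res1}) hold for every $\delta$, with an $\epsilon$ which does not depend on $\delta$.

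\section{Epilogue}

The retarded self-interaction is the reason why the generating functional equations of symmetric networks have no known closed solution. We have seen that its sign is nevertheless enough to control the overlap at all times. In diluted networks the simple Gaussian law, which is exact only without symmetry, remains a lower bound for recall from the pattern at every degree of symmetry. In the Hopfield model the zero-noise RS equation, although not exact in equilibrium, gives an exact bound on the dynamics.

These results have limits. As in \cite{Coolen}, the limit $N\to\infty$ is taken first, so we say nothing about the lifetime of a memory in a finite network. The gains in (\ref{res2}), (\ref{res3}) and (\ref{res5}) are shown to be positive but have not been evaluated, and we do not claim that $\alpha_d$ reaches the RSB capacities. For $T=0$ and $0<\Delta<1$ we have proved only $\alpha_d\geq2/\pi$. At $T>0$ the region (\ref{res4}) is not expected to be sharp, since (\ref{abound}) makes no use of the thermal noise. The most interesting remaining question is whether the symmetrically diluted network recalls at low noise levels for all $\alpha<1$.

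\end{document}
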